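# A cut-and-paste proof of the Brownian limit of separable permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassino, Bouvel, Féray, Gerin and Pierrot proved that the pattern densities of a uniform separable permutation converge jointly to non-deterministic limits. We give a short, self-contained proof by moving brackets in a tree of fixed size. It uses no generating functions, asymptotic enumeration or limit theorems for random trees. It also gives an explicit error bound.

## 1. Introduction

A permutation is *separable* if it avoids 2413 and 3142. Let $\sigma_n$ be a uniform separable permutation of size $n$. For a permutation $\pi$ of size $k$, let $\operatorname{occ}(\pi,\sigma)$ be the proportion of $k$-sets of positions on which $\sigma$ has pattern $\pi$.

A plane binary tree with a sign $\pm$ at each internal vertex encodes a permutation, as recalled in Section 2. Let $B_k$ be uniform among the $2^{k-1}\mathrm{Cat}_{k-1}$ signed binary trees with $k$ leaves. Let $N_\pi$ be the number of these trees that encode $\pi$.

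**Theorem 1** ([1, Theorems 1.2 and 1.3]). *There are $[0,1]$-valued random variables $\Lambda_\pi$, indexed by all permutations and defined on one probability space, with the following properties.*

1. *For all $\pi_1,\dots,\pi_r$, the vector $(\operatorname{occ}(\pi_i,\sigma_n))_{i\le r}$ converges to $(\Lambda_{\pi_i})_{i\le r}$ in distribution and with all joint moments.*
2. *If $\pi$ has size $k$, then $\mathbb E\Lambda_\pi=N_\pi/(2^{k-1}\mathrm{Cat}_{k-1})$.*
3. *If $\pi$ is separable of size at least 2, then $\Lambda_\pi$ is not almost surely constant. Also $\Lambda_1=1$, and $\Lambda_\pi=0$ if $\pi$ is not separable.*

Section 5 also recovers the description of $(\Lambda_\pi)$ by a signed Brownian excursion, and the permuton convergence [1, Theorem 1.6].

### Previous proofs

The main difficulty is to find the limit law of the signed tree spanned by $k$ random entries of $\sigma_n$.

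- The original proof [1] uses the convergence of the contour of a Galton–Watson tree conditioned on its number of leaves, due to Kortchemski and to Pitman and Rizzolo. It also needs the equidistribution of the leaves, a continuity argument, and an exchangeability argument for the signs. Non-constancy comes from a support theorem for the Brownian excursion.
- Bassino, Bouvel, Féray, Gerin, Maazoun and Pierrot [2] use generating functions of marked trees and singularity analysis.
- Borga, Bouvel, Féray and Stufler [3] use a refinement of Aldous' skeleton decomposition [5], with a local limit theorem for the branch lengths.
- Stufler [4] recently gave a short derivation that takes a limit theorem for random trees as its input.

The methods of [2, 3] cover many other permutation classes. We treat only separable permutations.

### What is new

We replace these asymptotic inputs by a direct proof of the following inequality.

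**Theorem 2.** *Let $2\le k\le n$. The pattern of $\sigma_n$ on an independent uniform $k$-set of positions is within total variation distance $3k^2/\sqrt n$ of the permutation encoded by $B_k$.*

The idea is that every error is controlled by the probability that a given branch of the spanned tree has no intermediate vertex. The square of this probability is at most twice the probability that two given branches both have none. For a suitable pair of branches, that event makes two sampled leaves siblings. One rebracketing shows that this has probability $O(k^2/n)$.

To my knowledge, this argument and the explicit bound for all $k$ and $n$ are new. We also give a short discrete proof of non-constancy.

Several ingredients are borrowed:

- Decomposing a tree along a spanned subtree goes back to Aldous [5].
- Rearranging subtrees along a path to randomize parities appears in [1, Section 6], where it is credited to Miermont.
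- It is standard that suppressed unary vertices are spread over the edges as a uniform composition; see, for example, [6, Lemma 6.1].
- The reduction of joint moments to larger patterns is from [1, Section 4].
- The growth process in Section 4 is Rémy's [7].

Sections 2–4 prove Theorems 1 and 2 without using any result from these papers.

## 2. The encoding by trees

A *tree* is a finite rooted plane tree in which every internal vertex has at least two children. We write trees as bracketings: a tree is a leaf, or is $(t_1\cdots t_d)$ for trees $t_1,\dots,t_d$ with $d\ge2$. A *forest* is a possibly empty sequence of trees.

The *direct sum* of permutations places them from left to right, each above the previous ones. The *skew sum* places each below the previous ones. A *signed tree* has a sign at each internal vertex. It encodes the permutation obtained by putting $1$ at each leaf, taking direct sums at $+$ vertices, and taking skew sums at $-$ vertices. Thus two entries form an inversion exactly when the last common ancestor of their leaves has sign $-$.

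The *skeleton* of a set of leaves is the tree formed by these leaves and their pairwise last common ancestors, with the inherited ancestry and order. By the inversion rule, the skeleton with its inherited signs encodes the pattern on these leaves.

The following fact is classical (see [8]). We include a proof for completeness.

**Lemma 3.** *Separable permutations of size $n\ge 2$ are in bijection, through this encoding, with signed trees with $n$ leaves in which adjacent internal vertices have opposite signs.*

*Proof.* Neither 2413 nor 3142 is a direct or skew sum, so sums of separable permutations are separable.

Conversely, we show by induction that every separable $\sigma$ of size $n\ge2$ is a sum. For $n\ge3$, delete the last entry $x$. By symmetry, assume that what remains is a direct sum. Let $\beta$ be its shortest possible first summand. If $x$ is above all of $\beta$, then $\sigma$ is a direct sum. If $x$ is below all of $\beta$, then $\sigma$ is a skew sum. Otherwise, since $\beta$ is not a direct sum, it has an entry $c>x$ before an entry $a<x$. For any entry $d$ of the next summand, $c\,a\,d\,x$ is then an occurrence of 3142, a contradiction.

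No permutation is a sum of both kinds, as one sees by comparing its first and last entries. So $\sigma$ splits uniquely into summands that are singletons or sums of the other kind. Iterating gives the bijection. ∎

Hence $\sigma_n$ is encoded by a uniform tree with $n$ leaves, with an independent fair sign at the root and signs alternating with depth. Since both sums are associative, $N_\pi\ge1$ for every separable $\pi$.

## 3. Proof of Theorem 2

Let $T$ be uniform among trees with $n$ leaves of which $k$ are marked. Let $R$ be the skeleton of the marked leaves. Give $T$ alternating signs, starting from an independent fair sign at its root. It suffices to show that $R$, with its inherited signs, is within distance $3k^2/\sqrt n$ of $B_k$. Signs play no role until Step 4.

### Step 1. Marked leaves are rarely siblings

Consider a tree with two distinguished leaves $x,y$ that have the same parent. The subtree at that parent is $(F\,x\,G\,y\,H)$ for some forests $F,G,H$. Make the replacement

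$$
(F\,x\,G\,y\,H)\longmapsto
\begin{cases}
(G\,x\,y)&\text{if $F$ and $H$ are both empty},\\
(F\,(G\,x\,y)\,H)&\text{otherwise.}
\end{cases}
$$

The result is a tree with $n$ leaves in which $x,y$ are consecutive leaves. Each of the two cases is injective.

In any tree, exactly $n-1$ of the $\binom n2$ pairs of leaves are consecutive. So a uniform pair of leaves in a uniform tree has a common parent with probability at most $2(n-1)/\binom n2=4/n$. A union bound gives

$$
\mathbb P(\text{some two marked leaves are siblings in }T)\le \frac{2k^2}{n}. \tag{1}
$$

### Step 2. Branches are rarely empty

Call an internal vertex of $T$ a *bead* if exactly one of its child subtrees contains a mark. The subtree at a bead is $(F\,t\,G)$, where $F,G$ are unmarked forests, not both empty. To *remove* the bead, replace this subtree by $t$ and record the pair $(F,G)$.

Every ancestor of a marked leaf is either a bead or a vertex of $R$. So immediately above each vertex $v$ of $R$ there is a string of $\ell_v\ge0$ beads. This string leads to the parent of $v$ in $R$. If $v$ is the root of $R$, it consists of all proper ancestors of $v$.

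Remove all beads and record them in a single list, taking the vertices of $R$ in depth-first order and reading each string from top to bottom. Let $D$ consist of the remaining marked tree and this list, *without* the boundaries between strings. Then $D$ determines $R$, its number of vertices $m\ge3$, and the number of beads $L$.

To rebuild a marked tree from $D$, cut the list into $m$ consecutive, possibly empty strings and reinsert them. Every way of cutting is allowed, and different ways give different marked trees. Therefore:

> $(*)$ Given $D$, the vector $(\ell_v)_{v\in R}$ is uniform among the $\binom{L+m-1}{m-1}$ vectors of nonnegative integers with sum $L$.

Put $q=(m-1)/(L+m-1)$. For distinct vertices $u,v$ of $R$, counting these vectors gives

$$
\mathbb P(\ell_v=0\mid D)=q,
\qquad
\mathbb P(\ell_u=\ell_v=0\mid D)=q\,\frac{m-2}{L+m-2}\ge\frac{q^2}{2}.
$$

Take $u,v$ to be the first two children of the leftmost deepest internal vertex of $R$. They are marked leaves, and if $\ell_u=\ell_v=0$ they are siblings in $T$. By (1), $\mathbb E[q^2]\le4k^2/n$. Cauchy–Schwarz now gives

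$$
\mathbb E q\le \frac{2k}{\sqrt n}. \tag{2}
$$

### Step 3. The skeleton is nearly a uniform binary tree

Suppose $R$ is not binary, and take its first vertex with at least three children. The subtree of $T$ at this vertex is $(F\,s\,G\,t\,H)$, where $s,t$ are the first two child subtrees containing marks. The forest $H$ also contains a mark. Make the replacement

$$
(F\,s\,G\,t\,H)\longmapsto(F\,(s\,G\,t)\,H),
$$

and distinguish the new vertex $u$. Both $u$ and its parent belong to the new skeleton, so $\ell_u=0$.

Erasing the brackets of $u$ undoes the operation. We have thus injected the marked trees with non-binary skeleton into the marked trees with a distinguished internal skeleton vertex $u$ satisfying $\ell_u=0$. A skeleton has at most $k-1$ internal vertices, so

$$
\mathbb P(R\text{ is not binary})
\le\mathbb E\,\#\{u\text{ internal in }R:\ell_u=0\}
\le(k-1)\,\mathbb Eq. \tag{3}
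$$

Conditionally on being binary, $R$ is exactly uniform. Indeed, a marked tree with a given binary skeleton is specified by $2k-1$ strings of beads, together with three unmarked forests (left, middle, right) at each of the $k-1$ internal vertices. The only constraint is that there are $n-k$ unmarked leaves in total. The number of choices does not depend on the binary skeleton.

### Step 4. The signs are nearly independent and fair

Condition on the sign of the root of $T$, and on a value of $D$ for which $R$ is binary. List the internal vertices of $R$ as $v_1,\dots,v_{k-1}$ and its leaves as $x_1,\dots,x_k$.

The depth in $T$ of a vertex $v$ of $R$ exceeds that of its parent in $R$ by $\ell_v+1$. If $v$ is the root of $R$, its depth is $\ell_v$. Working down from the root, we see that the signs of $v_1,\dots,v_{k-1}$ are a bijective function of the parities of $\ell_{v_1},\dots,\ell_{v_{k-1}}$.

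Condition further on the sums $s_i=\ell_{v_i}+\ell_{x_i}$ for $i<k$. By $(*)$, the $\ell_{v_i}$ are now independent, and $\ell_{v_i}$ is uniform on $\{0,\dots,s_i\}$. The total variation distance between its parity and a fair bit is therefore at most

$$
\frac1{2(s_i+1)}=\frac12\,\mathbb P(\ell_{v_i}=0\mid D,s_1,\dots,s_{k-1}).
$$

Sum over $i$ and average over the $s_i$. Given $D$, the signs on $R$ are then within distance $(k-1)q/2$ of independent fair signs.

Combining this with Step 3 and (2), the distance between the signed skeleton and $B_k$ is at most

$$
(k-1)\,\mathbb Eq+\frac{k-1}{2}\,\mathbb Eq\le\frac{3k^2}{\sqrt n}.
$$

This proves Theorem 2. ∎

## 4. Proof of Theorem 1

From now on, label the leaves of $B_K$ by $1,\dots,K$ in an independent uniform order. For a set $J$ of labels, let $B_K[J]$ be the pattern on the corresponding leaves, read from left to right.

### Convergence

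Fix patterns $\pi_1,\dots,\pi_r$, with repetitions allowed, of sizes $k_1,\dots,k_r$. Let $K=\sum_i k_i$, and split $\{1,\dots,K\}$ into consecutive intervals $J_1,\dots,J_r$ of these sizes.

The moment $\mathbb E\prod_i\operatorname{occ}(\pi_i,\sigma_n)$ is the probability that independent uniform sets of positions, of sizes $k_1,\dots,k_r$, carry the patterns $\pi_1,\dots,\pi_r$. These sets are disjoint with probability at least $1-K^2/n$. Given that they are disjoint, they form a uniform splitting of a uniform $K$-set, independent of $\sigma_n$. By Theorem 2, the moment therefore converges to $\mathbb P(B_K[J_i]=\pi_i\text{ for all }i)$. (The case $K=1$ is trivial.)

The vectors $(\operatorname{occ}(\pi,\sigma_n))_\pi$ lie in a countable product of copies of $[0,1]$. This space is compact and metrizable, so every subsequence of their laws has a weak limit point. By Stone–Weierstrass, a law on this space is determined by its joint moments. The vectors therefore converge in distribution to a vector $\Lambda=(\Lambda_\pi)_\pi$, whose law is characterized by

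$$
\mathbb E\prod_{i=1}^r\Lambda_{\pi_i}
=\mathbb P\big(B_K[J_i]=\pi_i\text{ for all }i\big). \tag{4}
$$

This proves part 1, and the case $r=1$ gives part 2. The values of $\Lambda_1$ and of $\Lambda_\pi$ for non-separable $\pi$ follow because the corresponding densities are identically $1$ and $0$.

### Non-constancy

Let $\pi$ be separable of size $k\ge2$. For each $j\ge k$, choose a monotone permutation $\tau_j$ of size $j$ that avoids $\pi$. We will find $\delta_j\to0$ such that

$$
\mathbb E[\Lambda_\pi\Lambda_{\tau_j}]\le\delta_j\,\mathbb E\Lambda_{\tau_j}. \tag{5}
$$

Since $\mathbb E\Lambda_{\tau_j}>0$, a constant $\Lambda_\pi$ would then be $0$. That contradicts $\mathbb E\Lambda_\pi>0$.

Grow the labelled trees $B_i$ by Rémy's procedure, starting from a single leaf. Pick one of the $2i-1$ vertices of $B_i$ uniformly. Replace the subtree $t$ at that vertex by $(t\,x)$ or $(x\,t)$ with equal probability, where $x$ is a new leaf labelled $i+1$. Give the new internal vertex an independent fair sign. Deleting leaf $i+1$ and suppressing its parent reverses the step uniquely, so each $B_i$ is uniform.

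A step does not change any pattern on existing leaves. If the picked vertex is a leaf $a$, the new leaf is a *twin* of $a$: substituting it for $a$ in any set of previously existing leaves preserves the pattern.

Put $K=k+j$, $J_1=\{1,\dots,k\}$ and $J_2=\{k+1,\dots,K\}$. Let $A$ be the event that some leaf of $J_1$ is never picked in the steps from $B_k$ to $B_K$. Since $\sum_i 1/(2i-1)$ diverges,

$$
\mathbb P(A)\le\delta_j:=k\prod_{i=k}^{k+j-1}\Big(1-\frac1{2i-1}\Big)\longrightarrow0 .
$$

If $A$ fails, replace the leaves of $J_1$ by their first twins in $J_2$, one at a time in order of creation. This shows that $B_K[J_2]$ contains the pattern $B_K[J_1]$. So the events $B_K[J_1]=\pi$ and $B_K[J_2]=\tau_j$ together imply $A$.

The event $B_K[J_2]=\tau_j$ says that all $j-1$ internal vertices of the skeleton of $J_2$ have a prescribed sign. Its probability is $2^{1-j}$ whichever vertices and sides were picked, so it is independent of $A$. By (4),

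$$
\mathbb E[\Lambda_\pi\Lambda_{\tau_j}]
\le\mathbb P(A)\,\mathbb P(B_K[J_2]=\tau_j)
\le\delta_j\,\mathbb E\Lambda_{\tau_j}.
$$

This is (5), and Theorem 1 is proved. ∎

## 5. The Brownian and permuton formulations

We now express the limit in the two other forms given in [1]. Each uses standard facts that do not concern separable permutations and were not needed above.

### The Brownian excursion

Let $e$ be a normalized Brownian excursion. Attach independent fair signs $S$ to its countably many interior local minima, enumerated measurably by means of rational intervals. Let $U_1,\dots,U_K$ be independent uniform points of $[0,1]$, independent of $(e,S)$.

Almost surely, the minima of $e$ on the $K-1$ gaps between consecutive points have distinct values and are attained at unique interior points. Split the sample at the lowest of these minima, and recurse on both sides. The resulting plane binary tree is uniform among those with $K$ leaves. This is the classical description of the marginals of the Brownian tree [5], [9, Theorem 2.11].

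Give each internal vertex the sign of its minimum. As in [1], define

$$
\Lambda^e_\pi=\mathbb P\big(\text{the signed tree of }U_1,\dots,U_{|\pi|}\text{ encodes }\pi\ \big|\ e,S\big).
$$

**Corollary 4.** *The vectors $(\Lambda_\pi)_\pi$ and $(\Lambda^e_\pi)_\pi$ have the same law.*

*Proof.* Give the leaf $U_i$ the label $i$. The ranks of the $U_i$ are uniform and independent of the unordered sample, so the labelled signed tree has the law of $B_K$. The tree of a subsample is its skeleton in this tree. Disjoint subsamples are independent given $(e,S)$. Hence $(\Lambda^e_\pi)_\pi$ satisfies (4), which characterizes the law. ∎

### Permutons

A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. A permutation $\sigma$ of size $n$ gives a permuton $\mu_\sigma$ by spreading mass $1/n$ uniformly on each cell $(i,\sigma(i))$ of the $n\times n$ grid. Let $\Phi(\mu)_\pi$ be the probability that $|\pi|$ independent points with law $\mu$ form the pattern $\pi$.

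We use three facts from [10]; see also [11, Section 2]. The space of permutons is compact in the weak topology. The map $\Phi$ is continuous and injective. Finally,

$$
|\Phi(\mu_\sigma)_\pi-\operatorname{occ}(\pi,\sigma)|\le\frac1n\binom{|\pi|}2 .
$$

**Corollary 5.** *The permutons $\mu_{\sigma_n}$ converge in distribution to a non-deterministic random permuton.*

*Proof.* By Theorem 1 and the last inequality, $\Phi(\mu_{\sigma_n})$ converges in distribution to $\Lambda$. The map $\Phi$ is a homeomorphism onto a closed set, which therefore contains $\Lambda$ almost surely. So $\mu_{\sigma_n}$ converges in distribution to $\Phi^{-1}(\Lambda)$. This limit is not deterministic, because $\Lambda_{12}$ is not. ∎

## References

1. F. Bassino, M. Bouvel, V. Féray, L. Gerin, A. Pierrot, *The Brownian limit of separable permutations*, Ann. Probab. 46 (2018), 2134–2189. arXiv:1602.04960.
2. F. Bassino, M. Bouvel, V. Féray, L. Gerin, M. Maazoun, A. Pierrot, *Universal limits of substitution-closed permutation classes*, J. Eur. Math. Soc. 22 (2020), 3565–3639.
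3. J. Borga, M. Bouvel, V. Féray, B. Stufler, *A decorated tree approach to random permutations in substitution-closed classes*, Electron. J. Probab. 25 (2020), paper 67.
4. B. Stufler, *Poisson–Dirichlet graphons and permutons*, arXiv:2601.14166 (2026).
5. D. Aldous, *The continuum random tree III*, Ann. Probab. 21 (1993), 248–289.
6. C. Atamanchuk, S. Briend, S. Donderwinkel, E. Herrera, *Packing and covering random trees*, arXiv:2610.40150 (2026).
7. J.-L. Rémy, *Un procédé itératif de dénombrement d'arbres binaires et son application à leur génération aléatoire*, RAIRO Inform. Théor. 19 (1985), 179–195.
8. P. Bose, J. F. Buss, A. Lubiw, *Pattern matching for permutations*, Inform. Process. Lett. 65 (1998), 277–283.
9. J.-F. Le Gall, *Random trees and applications*, Probab. Surv. 2 (2005), 245–311.
10. C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. Ráth, R. M. Sampaio, *Limits of permutation sequences*, J. Combin. Theory Ser. B 103 (2013), 93–113.
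11. J. Borga, V. Féray, P. Winkler, *Permutons*, arXiv:2611.12104 (2026).
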